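\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\QL}{\mathbf{Q}L}
\newcommand{\pth}{\mathrm{path}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Name}{\mathrm{Name}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\title{First-Order Beth Definability over K4 Derived from Finite Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
This paper determines which transitive modal logics keep the Beth definability property when quantifiers over a constant domain are added. For a normal extension $L$ of K4, this happens if and only if $L$ bounds both the depth of frames and the size of clusters. The explicit definitions are built one cluster at a time from finitely many witnesses, a finite expansion and a two-valued interpolant. The criterion is decidable over S4. The construction also applies to all intermediate logics of finite depth.
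\end{abstract}

\section{Introduction}
By Beth's theorem \cite{beth}, a predicate which a classical theory determines uniquely is definable in that theory. A logic has the \emph{Beth property} if the same is true of it: whenever $T(P)$ and $T(P')$ together entail that $P$ and $P'$ are equivalent, $T(P)$ entails that $P$ is equivalent to a formula without $P$. The usual proof derives this from interpolation \cite{craig}.

On the propositional level the Beth property is much more common than interpolation. It holds for all intermediate logics by Kreisel \cite{kreisel} and for all normal extensions of K4 by Maksimova \cite{maks92}; see also \cite{gm}. On the first-order level the best known results are negative. Fine \cite{fine} refuted interpolation and Beth's theorem for quantified S5, and the failure extends to weaker systems with constant domains. Montagna \cite{montagna} showed that quantified provability logic lacks explicit fixed points. For intuitionistic logic with constant domains see \cite{mou,olk}. The positive results known to us follow from interpolation theorems \cite{ono,bl}, enlarge the language \cite{abm}, or concern fixed point equations in the presence of $\Box^n\bot$ \cite{ik}. This leaves open how much of Maksimova's theorem survives the addition of quantifiers over a constant domain.

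We answer this question for every normal $L \supseteq \mathrm{K4}$. The first-order extension of $L$ with the Barcan formula has the Beth property iff $L$ bounds the number of distinct worlds on a path (Theorem~\ref{th.main}).

One step of the positive half parallels, in outline, the method of Baaz and Lolic \cite{bl}. They replace strong quantifiers by finitely many witnesses, expand the remaining quantifiers into finite conjunctions and disjunctions, interpolate the result, and remove the witnesses from the interpolant by quantifying over them. Their theorem assumes finitely many truth values and propositional interpolation. Most of our logics satisfy neither assumption, and our step uses classical first-order interpolation on a single cluster:
\[ \left. \begin{array}{r} \mbox{witnesses naming the worlds of a cluster } + \\ \mbox{expansion of $\Box$ over the cluster } + \\ \mbox{two-valued interpolation } \phantom{+} \end{array} \right\} \to \begin{array}{c} \mbox{a definition for}\\ \mbox{one more layer.}\end{array} \]
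Suppose that $\theta$ defines $P$ in models of depth at most $d$. A definition for depth $d+1$ is obtained as follows.
\begin{enumerate}
\item Substitute $\theta$ for $P$ in $T$. This gives a sentence without $P$ which locates the clusters where $\theta$ is wrong.
\item Name the worlds of such a cluster by finitely many individuals. Every subset of the cluster is then expressible.
\item Expand $\Box$ into a finite conjunction over the cluster and a formula without $P$ for the worlds beyond it.
\item Interpolate the resulting classical implication.
\item Translate the interpolant back and bind the witnesses by quantifiers.
\end{enumerate}
We obtain continuum many first-order modal logics with the Beth property and without interpolation. We also obtain the Beth property for the constant-domain extension of each intermediate logic of finite depth, which covers all finitely-valued G\"odel logics.

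Step 1 adapts the substitution used by Kreisel. Arguments along the depth occur in \cite{ik} and, for Heyting algebras, in \cite{bmr}. The negative half needs two examples. The first combines uniqueness of fixed points, as in provability logic, with a twisting argument in the style of \cite{cfi}. The second develops Fine's idea of comparing the extensions of a predicate at two worlds.

\section{Transitive Modal Logics}
Throughout, $L$ is a normal modal logic containing K4, and frames are transitive. We write $\boxdot A$ for $A \land \Box A$, and say that $w$ \emph{sees} $v$ if $v$ is accessible from $w$. The submodel \emph{generated} by $w$ consists of $w$ and the worlds it sees. The \emph{cluster} of $w$ consists of $w$ and the worlds which both see $w$ and are seen by $w$. The \emph{depth} of a frame is the supremum of the number of clusters met by a path.

\begin{definition}
Given a finite list of variables $p_0, p_1, \ldots$, let $e_i = p_i \land \bigwedge_{j \neq i} \neg p_j$. For $m \geq 1$ and $k \geq 2$ put
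\[ \pth_m = \neg(e_m \land \Diamond(e_{m-1} \land \cdots \land \Diamond e_0)), \qquad
\cyc_k = \boxdot \bigwedge_{i<k} (e_i \to \Diamond e_{i+1}) \to \neg e_0 . \]
The variables are $p_0, \ldots, p_m$ and $p_0, \ldots, p_{k-1}$ respectively, and indices in $\cyc_k$ are read modulo $k$. The logic $L$ is \emph{path bounded} if it contains some $\pth_m$.
\end{definition}
A frame validates $\pth_m$ iff it has no path through $m+1$ distinct worlds. So path boundedness is a bound on depth together with a bound on cluster size. Axioms similar to $\cyc_k$ are studied by Goldblatt \cite{goldblatt}.

\begin{example}
Tabular logics, extensions of $\mathrm{K4}+\Box^n\bot$ and extensions of Grz of finite depth are path bounded. So is the logic of the frames in which a three-element cluster sees any number of reflexive final worlds. The logics K4, S4, S4.3, K45, S5, GL and Grz are not.
\end{example}

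A \emph{propositional $L$-model} is a Kripke model in which all theorems of $L$ are true at all worlds. A set of worlds is \emph{definable} if it is the truth set of a formula.

\begin{proposition}\label{prop.sets}
\mbox{}
\begin{enumerate}
\item If $\pth_m \notin L$, some propositional $L$-model has non-empty, pairwise disjoint, definable sets $W_0, \ldots, W_m$ such that each world of $W_j$, $j \geq 1$, sees a world of $W_{j-1}$.
\item If $\cyc_k \notin L$, some propositional $L$-model has $k$ non-empty, pairwise disjoint, definable sets $W_i$ such that each world of each $W_i$ sees a world of each $W_j$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take the submodel of the canonical model of $L$ generated by a world which refutes the formula. For 1, let $W_0$ be the truth set of $e_0$, and let $W_j$ consist of the worlds which satisfy $e_j$ and see a world of $W_{j-1}$. For 2, let $W_i$ be the truth set of $e_i$ and use transitivity. \qed
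\end{proof}

\section{First-Order Logic}
Languages have predicate symbols of arbitrary arity, including $0$, and the constant $\bot$. There are no function symbols. Equality is discussed in Remark~\ref{rem.eq}.

\begin{definition}
$\QL$ is axiomatized by the substitution instances of the theorems of $L$, the classical quantifier axioms and the Barcan formula $\forall x \Box A \to \Box \forall x A$. Its rules are modus ponens, generalization and necessitation. For a sentence $T$, $T \vdash A$ means that $\boxdot T \to A$ is a theorem of $\QL$.
\end{definition}
A \emph{model} is a Kripke model with one non-empty domain $D$ for all worlds. Elements of $D$ are used in formulas as parameters. An \emph{$L$-model} is a model in which every instance of a theorem of $L$, formed with formulas of its language and parameters, is true at all worlds. It is a model \emph{of $T$} if $T$ is true at all worlds. We use the canonical model theorem for systems with the Barcan formula \cite[Ch.~14]{hc} in the following form.

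\begin{proposition}\label{prop.compl}
The theorems of $\QL$ are true at all worlds of all $L$-models. For each countable language there is an $L$-model in which every non-theorem fails at some world under some assignment, and in which any two worlds disagree on some formula with parameters.
\end{proposition}
Hence $T \vdash A$ iff $A$ is true throughout all $L$-models of $T$. We do not assume that $\QL$ is complete for a class of frames.

\begin{lemma}\label{lem.finite}
Consider a model with finite domain on the frame of a propositional $L$-model. If all atomic formulas with parameters have definable truth sets, it is an $L$-model.
\end{lemma}
\begin{proof}
Quantifiers amount to finite conjunctions and disjunctions, so all truth sets are definable. Moreover, $L$ is closed under substitution. \qed
\end{proof}

\begin{definition}[Beth property]
Let $P$ be a predicate symbol of a sentence $T$, and let $T'$ result from $T$ by replacing $P$ with a new symbol $P'$. The other predicate symbols of $T$ are the \emph{base symbols}. Formulas built from them are \emph{base formulas}.
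\begin{enumerate}
\item $T$ defines $P$ \emph{implicitly} if $T \land T' \vdash \forall \ov{x}(P(\ov{x}) \leftrightarrow P'(\ov{x}))$.
\item $T$ defines $P$ \emph{explicitly} if $T \vdash \forall \ov{x}(P(\ov{x}) \leftrightarrow \theta(\ov{x}))$ for a base formula $\theta(\ov{x})$.
\end{enumerate}
$\QL$ has the \emph{Beth property} if 1 always implies 2.
\end{definition}
This is the global form of the property, the one in Maksimova's theorem.

\section{Root Clusters}\label{sec.root}
In Sections \ref{sec.root}--\ref{sec.exp} we assume that $\pth_m \in L$ and that $T$ defines $P$ implicitly.

\begin{definition}
An $L$-model of $T$, in the language of $T$, is \emph{reduced} if it has no path through $m+1$ distinct worlds and any two worlds of the same cluster disagree on an atomic formula with parameters.
\end{definition}
Reduced models have depth at most $m$ and clusters of size at most $m$. Their generated submodels are reduced.

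\begin{lemma}\label{lem.reduced}
Let $A$ be in the language of $T$. If $A$ is true throughout all reduced models, then $T \vdash A$.
\end{lemma}
\begin{proof}
Suppose $T \nvdash A$. In the model of Proposition~\ref{prop.compl}, take the submodel generated by a world where $\boxdot T \land \neg A$ holds. We check that it is reduced. Given a path through $m+1$ distinct worlds, choose for each of them a formula with parameters which is true there and false at the others. These formulas yield a false instance of $\pth_m$. Next, two worlds of a cluster see the same worlds. If they agreed on all atoms, they would agree on all formulas. \qed
\end{proof}

Fix a base formula $\theta(\ov{x})$, and let $\eps$ be the base sentence $\boxdot T[\theta/P]$.

\begin{lemma}\label{lem.eps}
In an $L$-model of $T$, $\eps$ is true at $w$ iff $P$ and $\theta$ agree throughout the submodel generated by $w$.
\end{lemma}
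\begin{proof}
If they agree there, $T[\theta/P]$ holds there because $T$ does. Conversely, let $\eps$ be true at $w$, and interpret $P'$ by $\theta$ in the submodel. No new truth sets arise, so we have an $L$-model of $T \land T'$. Hence $P$ and $P'$ agree. \qed
\end{proof}

\begin{definition}
A reduced model is \emph{critical} if it is generated by a world with cluster $C$, and $\eps$ is false on $C$ and true outside $C$. We call $C$ the \emph{root cluster}. A \emph{variant} is an interpretation of $P'$ in this model which agrees with $P$ outside $C$.
\end{definition}
Worlds outside $C$ see only worlds outside $C$. There $P$, $\theta$ and all variants agree, by Lemma~\ref{lem.eps}.

\begin{lemma}\label{lem.variant}
In a critical model, a variant which makes $T'$ true on $C$ is equal to $P$.
\end{lemma}
\begin{proof}
$T'$ is also true outside $C$. By implicit definability it suffices to show that adding $P'$ gives an $L$-model.

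Each world of the finite set $C$ is defined in the original model by the conjunction of $\neg\eps$ and finitely many literals with parameters. So every subset of $C$ is defined by a formula with parameters which does not contain $P'$. Outside $C$, a formula $A$ is equivalent to $A[\theta/P']$. Thus $A$ has the same truth set as $(\eps \land A[\theta/P']) \lor B$, where $B$ defines a suitable subset of $C$. Every instance of a theorem of $L$ therefore has the same truth set as an instance without $P'$. \qed
\end{proof}

\section{Witnesses}
We now name the worlds of the root cluster without using $P$. As with the Skolemization in \cite{bl}, the number of witnesses is bounded in advance.

\begin{lemma}\label{lem.base}
Any two worlds of the root cluster of a critical model disagree on an atomic base formula with parameters.
\end{lemma}
\begin{proof}
Otherwise, exchanging the two worlds is an automorphism of the frame which preserves the base symbols. The image of $P$ is a variant satisfying $T'$, so it equals $P$ by Lemma~\ref{lem.variant}. Then the two worlds agree on all atoms, which is impossible in a reduced model. \qed
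\end{proof}

Put
\[ \Diamond_C A = (\neg\eps \land A) \lor \Diamond(\neg\eps \land A), \qquad \Box_C A = \neg\Diamond_C\neg A . \]
At a world of the root cluster, $\Diamond_C A$ says that $A$ is true somewhere in $C$. This includes the case of a single irreflexive world.

\begin{definition}
A \emph{naming} $\nu$ of size $c \leq m$ chooses, for all $1 \leq i<j \leq c$, a literal $\lambda_{ij}$ consisting of a base symbol, possibly negated, applied to distinct variables reserved for the pair $i,j$. Let $\ov{y}$ list all these variables, and put
\[ \nu_i(\ov{y}) = \bigwedge_{j>i} \lambda_{ij} \land \bigwedge_{j<i} \neg\lambda_{ji} . \]
Let $\Name_\nu(\ov{y})$ be
\[ \bigwedge_i \Diamond_C\nu_i \ \land\ \Box_C \bigvee_i \nu_i \ \land\ \bigwedge_{i,F} \forall \ov{z}\, \bigl(\Diamond_C(\nu_i \land F(\ov{z})) \to \Box_C(\nu_i \to F(\ov{z}))\bigr), \]
where $F$ ranges over the base symbols.
\end{definition}
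Up to the choice of variables there are finitely many namings.

\begin{lemma}\label{lem.name}
Let $w$ belong to the root cluster $C$ of a critical model.
\begin{enumerate}
\item If $\Name_\nu(\ov{b})$ is true at $w$, then $C$ has an enumeration $w_1, \ldots, w_c$ without repetitions such that $\nu_i(\ov{b})$ is true at $w_j$ iff $i=j$.
\item There are $\nu$ and $\ov{b}$ such that $\Name_\nu(\ov{b})$ is true at $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The $\nu_i$ contradict each other. By the first two conjuncts they partition $C$ into $c$ non-empty parts. By the third conjunct and Lemma~\ref{lem.base}, each part is a singleton.

2. Enumerate $C$. By Lemma~\ref{lem.base}, choose $\lambda_{ij}$ and values for its variables which make it true at $w_i$ and false at $w_j$. \qed
\end{proof}

\begin{example}
For $c=2$ and a unary base symbol $F$ we may take $\nu_1 = F(y)$ and $\nu_2 = \neg F(y)$. Then $\Name_\nu(y)$ says that $C$ has exactly two worlds and that they disagree on $F(y)$.
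\end{example}

\section{Expansions}\label{sec.exp}
Fix $c \leq m$. For each base formula $B$ and $1 \leq i \leq c$, introduce a classical predicate symbol $[B]_i$ with the free variables of $B$ as arguments. Introduce also $P'_1, \ldots, P'_c$. In a critical model with root cluster $w_1, \ldots, w_c$ and a variant $P'$, these symbols denote the extensions of $B$ and $P'$ at $w_i$.

\begin{definition}
Let $A$ be built from base symbols and $P'$. Its \emph{expansion} $A^i$ is the following classical formula. For base atoms, $A^i = [A]_i$. Further, $P'(\ov{z})^i = P'_i(\ov{z})$, the operation commutes with connectives and quantifiers, and
\[ (\Box A)^i = [\Box(\eps \to A[\theta/P'])]_i \ \land\ \Bigl([\Diamond\neg\eps]_i \to \bigwedge_{j=1}^c A^j\Bigr). \]
\end{definition}

\begin{lemma}\label{lem.exp}
For every variant and every assignment, $A$ is true at $w_i$ iff $A^i$ is true.
\end{lemma}
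\begin{proof}
By induction on $A$. In the case of $\Box A$, the first conjunct accounts for the successors of $w_i$ outside $C$. If $\Diamond\neg\eps$ is true at $w_i$, then $w_i$ sees all of $C$. Otherwise it sees no world of $C$. So the second conjunct accounts for the remaining successors. \qed
\end{proof}

We use Craig's theorem for classical many-sorted logic without equality and with $\bot$: a valid implication has an interpolant whose non-logical symbols and free variables are common to both sides.

\begin{proposition}\label{prop.interp}
For $1 \leq i \leq c$ there is a classical formula $\beta_{c,i}(\ov{x})$, built from symbols $[B]_j$, with the following property. In every critical model with a root cluster of size $c$, and for every enumeration $w_1, \ldots, w_c$ of that cluster, $\beta_{c,i}$ defines the extension of $P$ at $w_i$.
\end{proposition}
\begin{proof}
Regard models as classical structures with a sort of worlds and a sort of individuals. The critical models with an enumerated root cluster of size $c$ are axiomatized by a first-order theory $K$. Here the condition of being an $L$-model contributes one sentence for each instance of a theorem of $L$. Equality is needed only between worlds, and we treat it as an ordinary predicate with congruence axioms. Include in $K$ the definitions of the symbols $[B]_j$, and write $P_i(\ov{x})$ for ``$P(\ov{x})$ is true at $w_i$''.

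Any interpretation of $P'_1, \ldots, P'_c$ determines a variant. So Lemmas \ref{lem.variant} and \ref{lem.exp} give
\[ K,\ P_i(\ov{x}) \ \models\ \bigwedge_{j=1}^c (T')^j \to P'_i(\ov{x}). \]
By compactness a finite part of $K$ suffices. The symbols common to both sides are among the $[B]_j$. Let $\beta_{c,i}$ be an interpolant. Quantifiers over worlds are vacuous in it and can be deleted. Then $K \models P_i \to \beta_{c,i}$, and $\beta_{c,i} \land \bigwedge_j (T')^j \to P'_i$ is valid. Apply the latter to the variant $P'=P$, which satisfies $T'$. This gives $K \models \beta_{c,i} \to P_i$. \qed
\end{proof}

\section{Implicit Definitions That Are Not Explicit}
We drop the assumptions of Section~\ref{sec.root}. In both examples, $T$ is the conjunction of the universal closures of the displayed formulas.

\begin{proposition}\label{prop.ladder}
If $L$ contains some $\cyc_k$ and is not path bounded, then $\QL$ lacks the Beth property.
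\end{proposition}
\begin{proof}
The base symbols are a unary $U$, a binary $E$, and nullary $q_0, \ldots, q_{k-1}$, with indices read modulo $k$. The axioms are
\begin{align}
& P(x) \leftrightarrow U(x) \lor \exists y (E(x,y) \land \Diamond P(y)), \label{l1}\\
& E(x,y) \to \bigvee_{i<k} \bigl(q_i \land \Box(P(y) \to q_{i+1})\bigr), \label{l2}\\
& \neg(q_i \land q_j) \quad \mbox{for } i \neq j. \label{l3}
\end{align}

\emph{The definition is implicit.} Take an $L$-model of $T \land T'$, and let $H = \exists x (P(x) \land \neg P'(x))$. Suppose that $P(a) \land \neg P'(a)$ is true at $w$. By (\ref{l1}) for $P$ and $P'$, there are an element $b$ with $E(a,b)$ at $w$ and a successor of $w$ where $P(b) \land \neg P'(b)$ is true. By (\ref{l2}), $w$ satisfies some $q_i$ and this successor satisfies $q_{i+1}$.

Thus $H \to \bigvee_i q_i$ and all implications $H \land q_i \to \Diamond(H \land q_{i+1})$ hold everywhere. The formulas $H \land q_i$ exclude each other by (\ref{l3}). If $H$ were true somewhere, then so would be $H \land q_0$, and the instance $p_i := H \land q_i$ of $\cyc_k$ would fail. Hence $P$ implies $P'$. The converse is symmetric.

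\emph{The definition is not explicit.} Let $\theta(x)$ be a base formula of quantifier depth $r$. Put $m = 2^{r+1}$ and take $W_0, \ldots, W_m$ from Proposition~\ref{prop.sets}.1. The domain is $\{0, \ldots, m\} \times \{0,1\}$, and $j$ is the \emph{level} of $(j,e)$. In the model $M_0$ exactly the following atoms are true:
\begin{itemize}
\item $U((0,0))$ on $W_0$;
\item $E((j,e),(j-1,e))$ on $W_j$, for $j \geq 1$ and $e \in \{0,1\}$;
\item $q_{-j}$ and $P((j,0))$ on $W_j$.
\end{itemize}
For $1 \leq t \leq m$, the model $M_t$ differs from $M_0$ in two ways. On $W_t$, the relation $E$ consists of the pairs $((t,e),(t-1,1-e))$. On $W_j$ with $j \geq t$, the extension of $P$ is $\{(j,1)\}$. All these models satisfy (\ref{l1})--(\ref{l3}), and they are $L$-models by Lemma~\ref{lem.finite}.

For $1 \leq t < t' \leq m$, exchange the two elements on each of the levels $t, \ldots, t'-1$. This is an isomorphism between $M_t$ and $M_{t'}$ for the base symbols, and it fixes all worlds.

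\smallskip\noindent
\emph{Claim.} Let $B$ be a base formula of quantifier depth at most $s$. Let $0 \leq g < t \leq h \leq m$ with $h-g \geq 2^{s+1}$, and let no parameter in $\ov{a}$ have a level strictly between $g$ and $h$. Then $B(\ov{a})$ has the same truth set in $M_0$ and $M_t$.
\smallskip

We use induction on $B$. The models disagree only on base atoms with parameters of both levels $t$ and $t-1$, and one of these levels lies strictly between $g$ and $h$. The connectives and $\Box$ are immediate, as the frame is the same.

Consider $\exists x B'$ and a level $\ell$. One of the intervals $[g,g+2^s]$ and $[h-2^s,h]$ does not have $\ell$ in its interior. Let $t'$ be the right endpoint of that interval. By the induction hypothesis, for each $b$ of level $\ell$, the formula $B'(\ov{a},b)$ has the same truth set in $M_0$ and $M_{t'}$. The isomorphism between $M_{t'}$ and $M_t$ (the identity if $t=t'$) fixes $\ov{a}$ and preserves levels. So the union of the truth sets of $B'(\ov{a},b)$ over the $b$ of level $\ell$ is the same in $M_0$ and $M_t$. Taking the union over all $\ell$ proves the claim.

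With $g=0$ and $h=t=m$, the claim shows that $\theta((m,0))$ has the same truth set in $M_0$ and $M_m$. But $P((m,0))$ is true on $W_m$ in the first model and false there in the second. \qed
\end{proof}

\begin{proposition}\label{prop.cluster}
If $L$ contains no $\cyc_k$, then $\QL$ lacks the Beth property.
\end{proposition}
\begin{proof}
The base symbols are a nullary $S$ and unary $F$ and $N$. The axioms are
\begin{align}
& P(y) \to S \land \Diamond\bigl(N(y) \land \forall x (F(x) \to \neg\Diamond(P(y) \land F(x)))\bigr), \label{f1}\\
& S \land \neg P(y) \to \exists z \bigl(P(z) \land \Box(N(y) \to \exists x (F(x) \land \neg\Diamond(P(z) \land \neg F(x))))\bigr), \label{f2}\\
& P(z) \land F(x) \to \Box\bigl(N(y) \to \Diamond(P(z) \land F(x))\bigr), \label{f3}\\
& P(z) \land \neg F(x) \to \Box\bigl(N(y) \to \Diamond(P(z) \land \neg F(x))\bigr). \label{f4}
\end{align}

\emph{The definition is implicit.} Suppose that $P(y) \land \neg P'(y)$ is true at a world $w$ of a model of $T \land T'$. By (\ref{f1}), $w$ satisfies $S$ and sees a world $v$ satisfying $N(y)$ and $\forall x (F(x) \to \neg\Diamond(P(y) \land F(x)))$. By (\ref{f3}), no element satisfies $F$ at both $w$ and $v$. By (\ref{f2}) for $P'$, there are $z$ and $x$ such that $P'(z)$ is true at $w$, while $F(x)$ and $\neg\Diamond(P'(z) \land \neg F(x))$ are true at $v$. By (\ref{f4}) for $P'$, $F(x)$ is true at $w$. This is a contradiction. So $P$ implies $P'$, and symmetrically.

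\emph{The definition is not explicit.} Let $\theta(y)$ be a base formula with $r \geq 1$ variables, free or bound, and put $n=r+1$. Let $X$ have $2n$ elements and let $Y$ be the set of its $n$-element subsets. The domain is the disjoint union of $X$ and $Y$. We use two kinds of indices, with the following extensions:
\[ \begin{array}{l|c|c|c|c}
\mbox{index} & S & F & N & P \\ \hline
\langle y \rangle, \mbox{ for } y \in Y & \mbox{ true } & y & \emptyset & \ \{y\}\ \\
\langle y,G \rangle, \mbox{ for } y \in Y,\ G \subseteq X, \mbox{ with } |G|=n+1 \mbox{ or } G = X \setminus y \ & \mbox{ false } & \ G\ & \ \{y\}\ & \emptyset
\end{array} \]
Proposition~\ref{prop.sets}.2 provides a set $W_i$ for each index $i$. On $W_i$, interpret the symbols according to the table. These worlds are \emph{marked}. At all other worlds, make all atoms false. The result is an $L$-model by Lemma~\ref{lem.finite}.

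Axiom (\ref{f1}) is witnessed by the worlds of index $\langle y, X \setminus y \rangle$. For (\ref{f2}), at a world of index $\langle z \rangle$ choose the witness $z$. If $y \neq z$, the set $G$ in every index $\langle y,G \rangle$ meets $z$, as required. Axioms (\ref{f3}) and (\ref{f4}) hold because each marked world sees each $W_i$. So we have a model of $T$.

Write $\theta$ with $\Diamond$ as its only modality. There are finitely many pairs of a subformula $\Diamond B$ of $\theta$ and an assignment to the $r$ variables. Choose a marked world at which the set of true pairs is minimal, and pass to the submodel it generates. By transitivity and minimality, all marked worlds now satisfy the same pairs. Each $W_i$ is still non-empty.

Call assignments $a,b$ \emph{similar} if they identify the same variables and send the same variables into $X$. Say that $(u,a)$ and $(v,b)$ \emph{match} if $a,b$ are similar, the same base atoms are true at $(u,a)$ and $(v,b)$, and either $u=v$ or both worlds are marked. We show by induction that matching pairs satisfy the same subformulas of $\theta$. Atoms and connectives are immediate.

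For quantifiers, divide $X$ according to $F$ and $Y$ according to $N$. At the two worlds, corresponding parts are both empty, both singletons, or both of size at least $r$. So a new value for one variable on one side can be matched on the other side.

For $\Diamond B$, we first show that if $\Diamond B$ is true at $(u,a)$ and $b$ is similar to $a$, then $\Diamond B$ is true at $(u,b)$. Let $u$ see $u_1$, with $B$ true at $(u_1,a)$. If $u_1$ is unmarked, then $(u_1,a)$ matches $(u_1,b)$ and we are done.

Let $u_1$ be marked. On any $r$ elements of $X$, every pattern of membership is realized by an $n$-element subset and by an $(n+1)$-element subset. Moreover, $\langle y,G \rangle$ is an index for every $y \in Y$ when $|G|=n+1$. So there is an index $j$, of the same kind as that of $u_1$, at which $b$ satisfies exactly the base atoms true at $(u_1,a)$. Now $u_1$, and hence $u$, sees a world $u_2 \in W_j$. As $(u_2,b)$ matches $(u_1,a)$, $B$ is true at $(u_2,b)$.

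Finally, if $u$ and $v$ are marked, $\Diamond B$ has the same value at $(u,b)$ and $(v,b)$ by the choice of the submodel. This completes the induction.

Take distinct $y,y' \in Y$ and a world $u$ of index $\langle y \rangle$. The constant assignments with values $y$ and $y'$ match at $u$. So $\theta(y)$ and $\theta(y')$ have the same value at $u$, whereas $P(y)$ is true and $P(y')$ is false. \qed
\end{proof}

\section{The Definability Theorem}

\begin{theorem}\label{th.main}
For every normal modal logic $L \supseteq \mathrm{K4}$, $\QL$ has the Beth property iff $L$ is path bounded.
\end{theorem}
\begin{proof}
$\Rightarrow$: If $L$ is not path bounded, Proposition \ref{prop.ladder} or \ref{prop.cluster} applies.

$\Leftarrow$: Let $\pth_m \in L$ and let $T$ define $P$ implicitly. We construct base formulas $\theta_d$ which agree with $P$ throughout all reduced models of depth at most $d$. By Lemma~\ref{lem.reduced}, $\theta_m$ is then an explicit definition. There are no models of depth $0$, so we may take $\theta_0 = \bot$.

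Given $\theta_d$, apply Sections \ref{sec.root}--\ref{sec.exp} with $\theta = \theta_d$. For a naming $\nu$ of size $c$, obtain $\beta^\nu_i(\ov{x},\ov{y})$ from $\beta_{c,i}(\ov{x})$ by replacing each atom $[B]_j(\ov{z})$ with
\[ \Diamond_C(\nu_j(\ov{y}) \land B(\ov{z})), \]
renaming bound variables where necessary. Put
\begin{align*}
\beta(\ov{x}) &= \bigvee_\nu \exists \ov{y}\, \Bigl(\Name_\nu(\ov{y}) \land \bigvee_i \bigl(\nu_i(\ov{y}) \land \beta^\nu_i(\ov{x},\ov{y})\bigr)\Bigr),\\
\theta_{d+1}(\ov{x}) &= (\eps \land \theta_d(\ov{x})) \lor (\neg\eps \land \beta(\ov{x})).
\end{align*}
Let $w$ be a world of a reduced model of depth at most $d+1$. We may assume that $w$ generates the model. Let $C$ be its cluster.
\begin{enumerate}
\item[i.] $\eps$ is true at $w$. Then $P$ agrees at $w$ with $\theta_d$ by Lemma~\ref{lem.eps}, and hence with $\theta_{d+1}$.
\item[ii.] $\eps$ is false at $w$. All worlds of $C$ generate the same submodel, so $\eps$ is false on $C$. A world outside $C$ generates a reduced model of depth at most $d$, so it satisfies $\eps$ by the induction hypothesis and Lemma~\ref{lem.eps}. Thus the model is critical.

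Suppose that $\Name_\nu(\ov{b})$ is true at $w$. Take the enumeration of $C$ from Lemma~\ref{lem.name}.1, and let $w = w_i$. At $w$, the formula $\Diamond_C(\nu_j(\ov{b}) \land B)$ has the extension $[B]_j$, and $\nu_i(\ov{b})$ is the only true formula among the $\nu_j(\ov{b})$. By Proposition~\ref{prop.interp}, the inner disjunction of $\beta$ defines the extension of $P$ at $w$. This holds for all such $\nu$ and $\ov{b}$, and they exist by Lemma~\ref{lem.name}.2. So $\beta$, and with it $\theta_{d+1}$, agrees with $P$ at $w$. \qed
\end{enumerate}
\end{proof}

\begin{remark}\label{rem.eq}
The theorem also holds with rigid equality. For the positive half, regard $=$ as a base symbol and add to $T$ that it is a rigid congruence for the symbols of $T$. For the negative half, both invariance arguments above respect equality of individuals.
\end{remark}

Let $\mathrm{S5}^+$ be the logic of the frames consisting of a finite reflexive cluster followed by one reflexive world.

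\begin{corollary}
Let $L \supseteq \mathrm{S4}$. Then $\QL$ has the Beth property iff $L$ is contained in none of $\mathrm{Grz.3}$, $\mathrm{S5}$ and $\mathrm{S5}^+$. Given finitely many axioms for $L$ over $\mathrm{S4}$, this is decidable.
\end{corollary}
\begin{proof}
None of the three logics contains any $\pth_m$. Conversely, let $L$ not be path bounded. We use two standard facts \cite{cz}: an extension of S4 of infinite depth is contained in Grz.3, and one of finite depth is complete for its finite frames. In the latter case these frames have arbitrarily large clusters. Take the subframe generated by such a cluster and collapse the worlds outside the cluster, if any, to one world. Smaller clusters are p-morphic images of larger ones. Hence $L \subseteq \mathrm{S5}$ or $L \subseteq \mathrm{S5}^+$. The three logics are decidable, so we can test whether the axioms of $L$ belong to them. \qed
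\end{proof}

\begin{corollary}
Continuum many logics $\QL$ have the Beth property and do not have interpolation.
\end{corollary}
\begin{proof}
There are continuum many extensions of Grz of depth at most $3$ \cite{cz}, and they contain $\pth_3$. Only finitely many extensions of S4 have interpolation \cite{maks79}. By Lemma~\ref{lem.finite}, $\QL$ is conservative over $L$. Interpolation for $\QL$ implies interpolation for $L$, since quantifiers are vacuous in a formula with nullary predicates only. \qed
\end{proof}

\section{Intermediate Logics}
An intermediate propositional logic $J$ has \emph{finite depth} if it contains some $\mathrm{bd}_m$, where $\mathrm{bd}_0 = \bot$ and $\mathrm{bd}_{n+1} = p_n \lor (p_n \to \mathrm{bd}_n)$. Let $\mathbf{CD}J$ be intuitionistic predicate logic extended by the instances of $J$ and of $\forall x (A \lor B) \to \forall x A \lor B$, with $x$ not free in $B$. The Beth property is defined as before, with $T \vdash A$ meaning that $T \to A$ is a theorem.

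\begin{theorem}
If $J$ has finite depth, then $\mathbf{CD}J$ has the Beth property.
\end{theorem}
\begin{proof}
A $J$-model is an intuitionistic Kripke model on a partial order, with constant domain, in which all instances of $J$ with parameters are true. $\mathbf{CD}J$ is sound for $J$-models, and it is complete for its canonical model with constant domain, whose worlds are theories ordered by inclusion \cite{gss}. This model has depth at most $m$ if $\mathrm{bd}_m \in J$: given a strict chain of $m+1$ theories, one new formula from each step yields a false instance of $\mathrm{bd}_m$.

Let $T$ define $P$ implicitly. Suppose that $\theta$ agrees with $P$ in all $J$-models of $T$ of depth at most $d$, starting with $\theta = \bot$ for $d=0$. Put $\eps = T[\theta/P]$. Lemma~\ref{lem.eps} holds with the same proof. Call a $J$-model of $T$ critical if it has a least world $w$ and $\eps$ is false exactly at $w$. Variants are now required to be persistent. For a variant, the truth set of a formula $A$ is either the set of all worlds or that of $\eps \land A[\theta/P']$. So Lemma~\ref{lem.variant} holds too.

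Define expansions with $c=1$. They commute with $\bot, \land, \lor, \exists$ and, since the domain is constant, with $\forall$. For implication put
\[ (A \to B)^1 = [\eps \to (A \to B)[\theta/P']]_1 \land (A^1 \to B^1). \]
Persistence of $P'$ is expressed by $\forall \ov{x}(P'_1(\ov{x}) \to [\eps \to \theta(\ov{x})]_1)$, and Lemma~\ref{lem.exp} follows by induction. Repeat the proof of Proposition~\ref{prop.interp} with this sentence conjoined to $(T')^1$. We obtain a classical formula $\beta$ in the symbols $[B]_1$ which defines $P$ at the least world of every critical model.

Write $\beta$ with $\neg, \land, \forall$. Obtain $\beta^\eps$ by replacing each atom $[B]_1$ with $B \lor \eps$ and each negation $\neg G$ with $G \to \eps$. By induction on $\beta$, the formula $\beta^\eps$ is true wherever $\eps$ is, and it agrees with $\beta$ at the least world of a critical model. Put
\[ \theta^+ = (\eps \to \theta) \land \beta^\eps . \]
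Let $w$ be a world of a $J$-model of $T$ of depth at most $d+1$. If $\eps$ is true at $w$, then $\theta^+$, $\theta$ and $P$ agree at $w$. Otherwise $w$ generates a critical model. There $\beta^\eps$ agrees with $P$ at $w$, and $P$ implies $\eps \to \theta$ by persistence. So $\theta^+$ agrees with $P$ in both cases. After $m$ steps we have an explicit definition. \qed
\end{proof}

\begin{example}
The first-order $n$-valued G\"odel logic is $\mathbf{CD}J$, where $J$ is the propositional $n$-valued G\"odel logic \cite{bpz}. It therefore has the Beth property for every $n$. For $n \geq 4$ this cannot be derived from interpolation, which fails already on the propositional level \cite{gm}.
\end{example}

\section{Conclusion}
With quantifiers over a constant domain, Maksimova's theorem survives exactly for the path bounded logics. Unbounded branching does no harm. Once $P$ has been defined beyond a cluster, the worlds beyond it enter the expansion only through base formulas.

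The classification does not cover non-transitive logics or systems without the Barcan formula. For intermediate logics we have proved only the positive result for finite depth. A natural next step is to combine the expansion of Section~\ref{sec.exp} with growing domains.

\end{document}
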